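\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Bernstein's inequality with $k$ exterior zeros]{Bernstein's inequality for polynomials with $k$ zeros outside the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boas asked how much Bernstein's inequality improves for polynomials of degree $n$ with $k$ zeros on or outside the unit circle. We show that the best constant is $n-\frac{\log 2}{\pi}\tan\frac{\pi k_*}{2n}$, where $k_*=k+\frac{1}{2\pi^2}\log^2\kappa+O(\log\kappa\log\log\kappa)$ as $\kappa=\min\{k,n-k\}\to\infty$. For $k=1$, the case treated by Giroux and Rahman, we find the exact constant in every degree. We also obtain the corresponding asymptotics for growth outside the disk. In particular, a monic polynomial with $k$ zeros on the circle has norm at least $2^{k/n}$, which gives the best constant in a theorem of Totik and Varj\'u.
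\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $\|\cdot\|$ the supremum norm on $\T$. Bernstein's inequality states that
\begin{equation}\label{eq:bernstein}
\|P'\|\le n\|P\|
\end{equation}
for every $P$ in the space $\cP_n$ of polynomials of degree at most $n$. The extremal polynomial $z^n$ has all its zeros in $\D$. If $P$ has none there, then the Erd\H{o}s--Lax inequality \cite{lax} gives
\begin{equation}\label{eq:lax}
\|P'\|\le \frac n2\|P\|,
\end{equation}
with equality for $1+z^n$. An account of both results can be found in \cite[Chapter 14]{rs}. This article concerns the cases in between.

For $1\le k\le n$, let $\cP_{n,k}$ consist of the non-zero $P\in\cP_n$ with at most $n-k$ zeros in $\D$. Zeros are always counted with multiplicity. We put
\[
\kappa=\min\{k,n-k\}.
\]
The letters $c$ and $C$ stand for positive absolute constants which may change from line to line, and all implied constants are absolute.

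\subsection{A question of Boas}

Boas asked what replaces \eqref{eq:bernstein} and \eqref{eq:lax} when $k$ of the zeros lie on or outside $\T$, see \cite{gr}. The quantity to be found is
\[
M(n,k)=\max_{P\in\cP_{n,k}}\frac{\|P'\|}{\|P\|}.
\]
Giroux and Rahman \cite{gr} discovered that one zero on $\T$ has very little effect: the best constant then lies between $n-C/n$ and $n-c/n$. They left its value open. Olivier and Watt \cite{ow} later computed the largest value of $|P'(z_0)|$ subject to $P(1)=0$ and $\|P\|\le1$, for $z_0=-1$ and certain other points of $\T$. We are not aware of earlier sharp estimates for $1<k<n$.

Our main result is expressed in terms of the function
\[
\Lambda(x)=\frac{\log 2}{\pi}\tan\frac{\pi x}{2n},\qquad 0\le x<n.
\]

\begin{theorem}\label{thm:main}
For $3\le k\le n$,
\begin{equation}\label{eq:explicit}
M(n,k)\le n-\Lambda(k-3).
\end{equation}
Moreover, as $\kappa\to\infty$,
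\begin{equation}\label{eq:main}
M(n,k)=n-\Lambda\Big(k+\frac{\log^2\kappa}{2\pi^2}+O(\log\kappa\log\log\kappa)\Big).
\end{equation}
\end{theorem}

No relation between $k$ and $n$ is assumed in \eqref{eq:main} other than $\kappa\to\infty$. For example, keeping half of the zeros out of $\D$ lowers Bernstein's constant by only $\frac{\log2}{\pi}+o(1)$. For a single zero we obtain an exact formula, and hence the best constant in the inequality of Giroux and Rahman.

\begin{theorem}\label{thm:one}
For every $n\ge1$,
\[
M(n,1)=\begin{cases}
n\cos^2\dfrac{\pi}{4n},& n\text{ odd},\\[2mm]
\dfrac n2\,\displaystyle\max_{0\le y\le \pi/(2n)}(\cos y+\sin ny),& n\text{ even}.
\end{cases}
\]
In both cases $M(n,1)=n-\pi^2/(16n)+O(n^{-3})$.
\end{theorem}

The maximum is attained at the point opposite to the zero, so these are the values in the pointwise problem solved in \cite{ow}. The new assertion is that no other position of the zero does better. The two theorems together give the order of the improvement in all cases.

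\begin{corollary}\label{cor:order}
For $1\le k\le n$,
\[
\frac{ck}{n-k+1}\le n-M(n,k)\le\frac{Ck}{n-k+1}.
\]
\end{corollary}

\subsection{The effect of the zeros on growth}

There is a parallel question for the size of $P$ outside the disk. For $0\le r<1$ and $R=1/r$, let
\[
G_r(n,k)=\max_{P\in\cP_{n,k}}\ \max_{|z|=R}\frac{|P(z)|}{R^n\|P\|},
\]
where for $r=0$ the quotient $|P(z)|/R^n$ means the modulus of the coefficient of $z^n$. Ankeny and Rivlin \cite{ar} proved that $G_r(n,n)=(1+r^n)/2$, and one prescribed zero was considered in \cite{gr}.

By Lemma \ref{lem:separation} below, $1/G_0(n,k)$ is the least norm of a monic polynomial of degree $n$ with at least $k$ zeros on $\T$. For $k=1$ this is a problem of Hal\'asz, which Lachance, Saff and Varga \cite{lsv} solved by showing that
\begin{equation}\label{eq:lsv}
\frac1{G_0(n,1)}=\Big(\cos\frac{\pi}{2n+2}\Big)^{-n-1}=1+\frac{\pi^2}{8n}+O(n^{-2}).
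\end{equation}
Totik and Varj\'u \cite{tv} proved that $k$ zeros force the norm to be at least $1+ck/n$. The order $k/n$ is correct, and there are versions for Jordan curves, see \cite{ab,totik}.

To state the sharp result, we introduce the arcs
\[
J_x=\{e^{i\theta}:\alpha_x\le\theta\le2\pi-\alpha_x\},\qquad \alpha_x=\pi(1-x/n).
\]
The harmonic measure of $J_x$ in $\D$ at the point $r$ is
\[
\omega_r(x)=\frac2\pi\arctan\Big(\frac{1-r}{1+r}\tan\frac{\pi x}{2n}\Big).
\]

\begin{theorem}\label{thm:growth}
We have $G_0(n,k)\le2^{-k/n}$ for $1\le k\le n$, and $G_r(n,k)\le2^{-\omega_r(k-2)}$ for $3\le k\le n$. As $\kappa\to\infty$, uniformly for $0\le r<1$,
\begin{equation}\label{eq:growth}
-\log_2G_r(n,k)=\omega_r\Big(k+\frac{\log^2\kappa}{2\pi^2}+O(\log\kappa\log\log\kappa)\Big).
\end{equation}
\end{theorem}

Since $\omega_0(x)=x/n$, the largest admissible constant in the theorem of Totik and Varj\'u is $c=\log2$. A comparison with \eqref{eq:lsv} shows that a zero belonging to a large group raises the norm less than a solitary one.

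\subsection{Outline}

Section \ref{sec:separation} shows that the extremal problems have solutions with $k$ zeros on $\T$ at mutual angular distance at least $2\pi/n$. Near each of them the modulus is dominated by one arch of $|\sin(n\theta/2)|$, which accounts for the factor $\log2$.

Section \ref{sec:integral} estimates weighted integrals of $\log|Q|$ for such polynomials $Q$. The term $\log^2\kappa$ arises because $|Q|$ cannot pass abruptly from full oscillation to being nearly constant. Section \ref{sec:construction} constructs polynomials which match this estimate.

In Section \ref{sec:derivative} we relate the integrals to the derivative and prove the results stated above. Section \ref{sec:conclusion} describes what remains open.

\section{Moving the zeros onto the circle and apart}\label{sec:separation}

We identify functions on $\T$ with $2\pi$-periodic functions and write $dm=d\theta/2\pi$. For $0\le r\le1$, let
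\[
K_r(\theta)=|1-re^{i\theta}|^{-2}.
\]
Thus $(1-r^2)K_r$ is the Poisson kernel, and
\begin{equation}\label{eq:kernels}
\omega_r(x)=(1-r^2)\int_{J_x}K_r\,dm,\qquad \Lambda(x)=\log4\int_{J_x}K_1\,dm.
\end{equation}

It is convenient to work with $Q=P^*$, where $P^*(z)=z^n\overline{P(1/\bar z)}$. Let $\cQ_{n,k}$ be the compact set of $Q\in\cP_n$ which satisfy $\|Q\|\le1$ and have at least $k$ zeros in $\overline\D$, the zero polynomial included. Define
\[
\ell_r(Q)=Q(r)\quad(0\le r<1),\qquad \ell_1(Q)=nQ(1)-Q'(1).
\]
Since $|\ell_1(P^*)|=|P'(1)|$, rotation invariance shows that the maximum of $|\ell_r|$ on $\cQ_{n,k}$ is $G_r(n,k)$ for $r<1$ and $M(n,k)$ for $r=1$.

We need two classical facts, see \cite[Chapter 14]{rs}. The first is
\begin{equation}\label{eq:szego}
|P'(z)|+|(P^*)'(z)|\le n\|P\|,\qquad P\in\cP_n,\ z\in\T.
\end{equation}
The second is Bernstein's comparison theorem: if $P_0$ has degree $n$ and all its zeros in $\overline\D$, and $P\in\cP_n$ satisfies $|P|\le|P_0|$ on $\T$, then $|P'|\le|P_0'|$ on $\T$. Write a non-zero $Q\in\cP_n$ as $Q=BQ^\circ$, where $B$ is a finite Blaschke product and $Q^\circ\in\cP_n$ has no zeros in $\D$. Then
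\begin{equation}\label{eq:outer}
|\ell_r(Q)|\le|\ell_r(Q^\circ)|,\qquad 0\le r\le1.
\end{equation}
This is clear for $r<1$, and for $r=1$ it is the comparison theorem.

\subsection{The modulus near a unimodular zero}

To a non-zero $Q\in\cP_n$ with $\|Q\|\le1$ we attach the real trigonometric polynomials
\[
t=|Q|^2,\qquad s=1-t,\qquad T=2s-1,
\]
and the polynomial $g\in\cP_{2n}$ given by $g(e^{i\theta})=2e^{in\theta}T(\theta)$. Let $h(z)$ be the larger modulus of the two roots of $\xi^2-g(z)\xi+z^{2n}=0$. This continuous function is the spectral radius of a companion matrix, so $\log h$ is subharmonic by Vesentini's theorem \cite[Section 6.4]{ransford}. As $|T|\le1$, we have $h=1$ on $\T$. The maximum principle and the formulas for the sum and product of the roots give, for $0<|z|\le1$,
\begin{equation}\label{eq:h}
|z|^n\le h\le1,\qquad h-|z|^n\le|g|\le h+|z|^{2n}/h.
\end{equation}

Part (i) of the next lemma is a lemma of M. Riesz \cite{riesz}. The other parts measure how far it is from being an equality.

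\begin{lemma}\label{lem:local}
Suppose that $Q(1)=0$, and let $\Delta(\theta)=T(\theta)-\cos n\theta$. There is a number $\delta\ge0$ such that
\begin{enumerate}
\item[(i)] $|Q(e^{i\theta})|\le|\sin(n\theta/2)|$ for $|\theta|\le\pi/n$;
\item[(ii)] $\displaystyle\frac n{2\pi}\int_{-\pi/n}^{\pi/n}\log_2\frac{|\sin(n\theta/2)|}{|Q(e^{i\theta})|}\,d\theta\ge(1-n^{-2})\delta$;
\item[(iii)] $|\Delta(\theta)|+|\Delta'(\theta)|/n\le C\delta$ for $|\theta|\le3\pi/n$;
\item[(iv)] $n\delta\sinh y\ge(1-e^{-ny})(1-h(e^{-y}))$ for $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_l=\pi l/n$ and $a_l=1-(-1)^lT(\varphi_l)\ge0$, so that $a_0=0$. Put
\[
\delta=\frac1{4n^2}\sum_{l=1}^{2n-1}\frac{a_l}{\sin^2(\varphi_l/2)}
\]
and
\begin{align*}
f_l(\theta)&=\sin n\theta\,\sin\frac\theta2\cdot\frac{\sin(\varphi_l/2)}{\sin((\varphi_l-\theta)/2)}\\
&=\frac12\sin\theta\sin n\theta+\sin^2\frac\theta2\cdot\sin n\theta\cot\frac{\varphi_l-\theta}2 .
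\end{align*}
We claim that
\begin{equation}\label{eq:interp}
\Delta=\frac1{2n}\sum_{l=1}^{2n-1}\frac{a_l}{\sin^2(\varphi_l/2)}f_l.
\end{equation}
Indeed, $f_l/\sin^2(\varphi_l/2)=\sin n\theta\,(\cot\frac{\varphi_l-\theta}2-\cot\frac{\varphi_l}2)$ is a trigonometric polynomial of degree at most $n$. Both sides of \eqref{eq:interp} equal $-(-1)^la_l$ at $\varphi_l$, and both vanish to second order at $0$. Their difference has $2n+1$ zeros and so is identically zero.

For $|\theta|<\pi/n$ each $f_l$ is non-negative. Since $\Delta/2=\sin^2(n\theta/2)-t$, this proves (i). On the same interval, the convexity of $1/\sin$ on $(0,\pi)$ gives
\[
\Delta(\theta)+\Delta(-\theta)\ge4n\delta\sin n\theta\sin(\theta/2).
\]
The inequality $\log x\ge1-1/x$ shows that the integrand in (ii) is at least $\Delta/(4\log2\,\sin^2(n\theta/2))$. Hence the left-hand side of (ii) is at least
\[
\frac{n^2\delta}{\pi\log2}\int_0^{\pi/n}\cot\frac{n\theta}2\sin\frac\theta2\,d\theta
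\ge(1-n^{-2})\frac{2\delta}{\pi\log2}\int_0^{\pi/2}x\cot x\,dx=(1-n^{-2})\delta.
\]

The trigonometric polynomial $\sin n\theta\cot\frac{\varphi_l-\theta}2$ is bounded by $2n$, and so its derivative is bounded by $2n^2$. The second expression for $f_l$ therefore gives $n|f_l|+|f_l'|\le C$ for $|\theta|\le3\pi/n$, which proves (iii).

Finally, let $\rho=e^{-y}$ and
\[
p(\varphi)=\sum_{j\in\mathbb Z}\rho^{|j|}e^{ij\varphi}=\frac{\sinh y}{\cosh y-\cos\varphi}\le\frac{\sinh y}{2\sin^2(\varphi/2)}.
\]
Summing the Fourier series of $p$ and $Tp$ over the nodes, we find
\[
n\delta\sinh y\ge\frac1{2n}\sum_{l=0}^{2n-1}a_lp(\varphi_l)=\frac{1+\rho^{2n}-\re g(\rho)}{1-\rho^{2n}}.
\]
By \eqref{eq:h}, the numerator is at least $(1-h)(1-\rho^{2n}/h)\ge(1-h)(1-\rho^n)$, where $h=h(\rho)$. This proves (iv).
\end{proof}

\subsection{Separated extremal polynomials}

We call a non-zero $Q\in\cQ_{n,k}$ \emph{separated} if it has zeros $e^{i\theta_1},\dots,e^{i\theta_k}$ for which the arcs
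\[
I_j=\{e^{i\theta}:|\theta-\theta_j|\le\pi/n\}
\]
have disjoint interiors. These arcs will be called \emph{cells}.

\begin{lemma}\label{lem:separation}
For each $r\in[0,1]$, the maximum of $|\ell_r|$ on $\cQ_{n,k}$ is attained by a separated polynomial.
\end{lemma}

The first step of the proof adapts a device of Lax \cite{lax}. The second is a version of the familiar variation in which two zeros are moved apart, compare \cite{abe}. It is arranged here so that $\ell_r$ does not change.

\begin{proof}
The maximum is positive, as $(1+z^n)/2$ shows. Let $Q=BQ^\circ$ attain it. For $|\zeta|=1$, the polynomial $Q^\circ(B+\zeta)/2$ has norm at most $1$. It has at least $k$ zeros on $\T$, because $B+\zeta$ has $\deg B$ zeros there. By \eqref{eq:outer} it is again extremal for a suitable $\zeta$. We may therefore assume that $Q$ has at least $k$ zeros on $\T$.

Fix $0\le\rho<1$. Consider the elements of $\cP_n$ which have at least $k$ zeros on $\T$ and differ from $Q$ by a polynomial multiple of $(z-\rho)(1-\rho z)$. They form a closed set. Let $Q_\rho$ be an element of least norm, so that $\|Q_\rho\|\le1$.

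Suppose that $Q_\rho\not\equiv0$ has two zeros $e^{i(\varphi\pm\gamma)}$, possibly coinciding, with $0\le\gamma<\pi/n$. By Lemma \ref{lem:local}(i), $|Q_\rho|<\|Q_\rho\|$ on a closed arc $O$ containing $[\varphi-\gamma,\varphi+\gamma]$ in its interior. Replace the monic quadratic factor $q$ belonging to these zeros by
\[
q(z)+2\varepsilon e^{i\varphi}(z-\rho)(1-\rho z)
=2e^{i\varphi}z\big(\cos(\theta-\varphi)-\cos\gamma+\varepsilon|1-\rho z|^2\big),
\]
where $z=e^{i\theta}$. For small $\varepsilon>0$ the last bracket is positive at $\varphi$ and negative at $\varphi+\pi$, so the new factor also has two zeros on $\T$. Outside $O$ its modulus has decreased by a factor bounded away from $1$. On $O$ the new polynomial still has modulus less than $\|Q_\rho\|$. This contradicts minimality.

Hence $Q_\rho$ vanishes at $k$ points of $\T$ at mutual angular distance at least $2\pi/n$. If $r<1$, then $Q_r(r)=Q(r)$ and $Q_r$ is the required polynomial. If $r=1$, take a subsequential limit of $Q_\rho$ as $\rho\to1$. It has the same value and derivative as $Q$ at $1$, and it is separated.
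\end{proof}

By \eqref{eq:outer}, the extremal $Q$ may in addition be taken without zeros in $\D$. Any unimodular zeros beyond the first $k$ can then be moved slightly outwards. Thus the suprema in the introduction are unchanged if $P$ is required to have degree $n$ and exactly $k$ zeros on or outside $\T$.

\section{Logarithmic integrals of separated polynomials}\label{sec:integral}

In this section $Q$ is separated and $\mu=nm$. Every cell has $\mu$-measure $1$, and $\mu(J_x)=x$. Let $U$ be the union of the cells. Define $\psi=-\log_2|\sin(n(\theta-\theta_j)/2)|$ on $I_j$ and $\psi=0$ outside $U$. Lemma \ref{lem:local}(i) gives
\begin{equation}\label{eq:psi}
\varepsilon:=\log_2\frac1{|Q|}-\psi\ge0,\qquad \int_{I_j}\psi\,d\mu=1.
\end{equation}
The leading terms in our theorems require only \eqref{eq:psi} and the following observation.

\begin{lemma}\label{lem:first}
If $k\ge3$ and $0\le r\le1$, then $\sum_{j=1}^k\min_{I_j}K_r\ge\int_{J_{k-2}}K_r\,d\mu$.
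\end{lemma}

\begin{proof}
Let $W=K_r/K_r(\alpha_{k-2})$. The function $V=(1-W)_+$ vanishes outside $J_{k-2}$ and has total variation at most $2$. Therefore
\[
\sum_j\min_{I_j}W\ge k-\sum_j\max_{I_j}V\ge k-2-\int_\T V\,d\mu=\int_{J_{k-2}}W\,d\mu.\qedhere
\]
\end{proof}

Call a continuous function $W:\T\to(0,\infty)$ \emph{admissible} if it is even, $W$ is non-increasing on $[0,\pi]$, and $\theta^2W(\theta)$ is non-decreasing there. Examples are $K_r$ for $r<1$, and the minimum of $K_1$ and a positive constant. From now on we write
\[
L=\log\kappa.
\]

\begin{proposition}\label{prop:lower}
If $\kappa$ exceeds an absolute constant, $Q$ is separated and $W$ is admissible, then
\[
\int_\T W\log_2\frac1{|Q|}\,d\mu\ge\int_{J_k}W\,d\mu+W(\alpha_k)\Big(\frac{L^2}{2\pi^2}-CL\log L\Big).
\]
\end{proposition}

The idea is as follows. If the integral is small, then $|Q|$ is close to $1$ away from the cells, and this makes $h$ small just inside that part of the circle. By subharmonicity, $h$ then stays somewhat below $1$ near the cells too. Lemma \ref{lem:local} turns this into an extra contribution from each cell.

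\begin{proof}
\textbf{Step 1: the excess.} Normalise $W(\alpha_k)=1$, and let $V=(1-W)_+$. Since $\int\psi\,d\mu=k=\mu(J_k)$,
\[
\int\psi W\,d\mu-\int_{J_k}W\,d\mu=\int(\psi-\one_{J_k})(W-1)\,d\mu\ge\int(1-\psi)V\,d\mu\ge\int_{U^c}V\,d\mu-2.
\]
The last inequality holds because $|\int_{I_j}(1-\psi)V\,d\mu|$ is at most the oscillation of $V$ on $I_j$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
E:=\int\varepsilon W\,d\mu+\int_{U^c}V\,d\mu\ge\frac{L^2}{2\pi^2}-CL\log L,
\end{equation}
and we may assume that $E\le L^2$.

Put $\eta=1/L$, $\Gamma=\{W\ge1-2\eta\}$ and $\Gamma_1=\{W\ge1-\eta\}$. Each of these sets is either $\T$ or an arc centred at $1$. Let $\mathcal J=\{j:I_j\subset\Gamma\}$, and let $\delta_j$ be the number given by Lemma \ref{lem:local} for $Q(e^{i\theta_j}z)$. Part (ii) of that lemma yields
\begin{equation}\label{eq:sumdelta}
\sum_{j\in\mathcal J}\delta_j\le(1+C\eta)E\le2L^2.
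\end{equation}
Since $s\le-\log t=\varepsilon\log4$ outside $U$, and $V>\eta$ outside $\Gamma_1$, we also have
\begin{equation}\label{eq:small}
\int_{\Gamma\setminus U}s\,d\mu\le CL^2,\qquad \mu(U^c\setminus\Gamma_1)\le L^3.
\end{equation}

\textbf{Step 2: there are few gaps.} We claim that
\begin{equation}\label{eq:gaps}
\sum_{\Omega}\min\{\mu(\Omega),1\}\le CL^2,
\end{equation}
where $\Omega$ runs over the components of $\Gamma\setminus U$. With at most two exceptions, $\Omega$ is the whole gap between a cell $I_j$ with $j\in\mathcal J$ and the next cell in the positive direction. Consider such a gap, measure $\theta$ from $\theta_j$, and put $x=\mu(\Omega)$.

If $x\ge1/4$, then $\Omega$ contains $(\pi/n,3\pi/(2n))$. There $s=\cos^2(n\theta/2)+\Delta/2$, so Lemma \ref{lem:local}(iii) gives $\int_\Omega s\,d\mu\ge c-C\delta_j$. If $x<1/4$, we use that $T'$ vanishes at the centre $2\pi(1+x)/n$ of the next cell. At that point $\Delta'=n\sin2\pi x\ge4nx$, and so $x\le C\delta_j$. In both cases
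\[
\min\{x,1\}\le C\delta_j+C\int_\Omega s\,d\mu .
\]
Now \eqref{eq:gaps} follows from \eqref{eq:sumdelta} and \eqref{eq:small}.

\textbf{Step 3: $h$ is small away from the cells.} Let $d(\theta,\theta')$ be $n/2\pi$ times the angular distance, and let $\cH_\rho f(\theta)$ be the Poisson integral of $f$ at $\rho e^{i\theta}$. Put $\rho_0=e^{-2\pi L/n}$ and
\[
v(\theta)=-\log h(\rho_0e^{i\theta})\ge0,\qquad B_\lambda=\{\theta\in\Gamma_1\setminus U:v(\theta)>\lambda\}.
\]
We claim that
\begin{equation}\label{eq:B}
\mu(B_\lambda)\ge n-k-CL^3e^\lambda,\qquad 0\le\lambda\le L.
\end{equation}
Since $g=4z^ns-2z^n$ on $\T$, it follows from \eqref{eq:h} that $e^{-v}\le4\cH_{\rho_0}s+3\kappa^{-2\pi}$. Hence $\cH_{\rho_0}s\ge e^{-\lambda}/8$ wherever $v\le\lambda$. At such a point, one of
\[
\cH_{\rho_0}(s\one_{\Gamma\setminus U}),\qquad \cH_{\rho_0}\one_{U\cup\Gamma^c}
\]
is at least $e^{-\lambda}/16$. By \eqref{eq:small}, the first alternative holds on a set of $\mu$-measure at most $CL^2e^\lambda$. The second function is at most $CL/d(\theta,U\cup\Gamma^c)$, so the second alternative implies $d(\theta,U\cup\Gamma^c)\le CLe^\lambda$. By \eqref{eq:gaps}, the points of $\Gamma\setminus U$ with this property have measure at most $CL^3e^\lambda$. Together with $\mu(U^c)=n-k$ and \eqref{eq:small}, this proves \eqref{eq:B}.

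\textbf{Step 4: the contribution of the cells.} Let $y=2\pi L^2/n$, $\rho=e^{-y}$ and $u=\cH_\rho v$. Note that $y\le\eta$, because $n\ge2\kappa$. Subharmonicity gives $h(\rho_0\rho e^{i\theta})\le e^{-u(\theta)}$, and Lemma \ref{lem:local}(iv) at the radius $\rho_0\rho$ shows that
\[
\delta_j\ge(1-C\eta)\frac{1-e^{-u(\theta_j)}}{2\pi L^2}.
\]
By \eqref{eq:sumdelta}, at most $CL^5$ indices $j\in\mathcal J$ satisfy $u(\theta_j)>\eta$. Let $A$ be the union of the cells belonging to the other indices in $\mathcal J$. Then
\begin{equation}\label{eq:A}
\mu(A\cup\Gamma^c)\ge k-CL^5.
\end{equation}
The Poisson kernel $\sinh y/(\cosh y-\cos\theta)$ has logarithmic derivative of modulus at most $1/\sinh y$. Hence $u\le(1+\eta)u(\theta_j)$ on $I_j$, and \eqref{eq:sumdelta} gives
\[
E\ge\frac{1-C\eta}{2\pi L^2}\int_Au\,d\mu.
\]
The same kernel is at least $(1-\eta)2y/(y^2+\theta^2)$ for $|\theta|\le\pi$. Consequently
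\begin{equation}\label{eq:layers}
E\ge\frac{1-C\eta}{2\pi^2}\int_0^L\cI(A,B_\lambda)\,d\lambda,\qquad
\cI(A,B):=\int_A\int_B\frac{d\mu(\theta')\,d\mu(\theta)}{L^4+d(\theta,\theta')^2}.
\end{equation}

\textbf{Step 5: rearrangement.} The Riesz rearrangement inequality on the circle \cite{bt} says that, for a kernel which decreases with distance, the double integral over two sets of given measures is largest for concentric arcs. Taking the complement of one set, we see that $\cI$ is smallest for arcs with antipodal centres.

By \eqref{eq:B} and \eqref{eq:A}, the sets $A\cup\Gamma^c$ and $B_\lambda$ have measures at least $k-\gamma$ and $n-k-\gamma$, where $\gamma=CL^5e^\lambda$. Suppose that $\gamma\le\kappa/2$. Antipodal arcs with these measures leave two gaps of measure $\gamma$, and each arc has measure at least $\kappa/2$. Keeping only the pieces of measure $\kappa/4$ next to the gaps, we obtain
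\[
\cI(A\cup\Gamma^c,B_\lambda)\ge2\int_0^{\kappa/4}\!\!\int_0^{\kappa/4}\frac{dx\,dx'}{(x+x'+2\gamma)^2}\ge2\log\frac{\kappa}{16\gamma}.
\]
The resulting bound is trivial if $\gamma>\kappa/2$.

It remains to remove $\Gamma^c$. If this set is not empty, write $\Gamma_1=[-\beta_1,\beta_1]$ and $\Gamma=[-\beta,\beta]$. Admissibility gives $\beta^2(1-2\eta)\ge\beta_1^2(1-\eta)$, so that $\beta\ge(1+\eta/2)\beta_1$. Hence
\[
\cI(\Gamma^c,\Gamma_1)\le\int_{-\beta_1}^{\beta_1}\frac{2\,d\theta}{\beta-|\theta|}\le4\log(1+2L).
\]
We conclude that $\cI(A,B_\lambda)\ge2(L-\lambda)-C\log L$ for $0\le\lambda\le L$. Inserting this in \eqref{eq:layers} proves \eqref{eq:goal}.
\end{proof}

\section{Nearly extremal polynomials}\label{sec:construction}

We shall use the following formula both here and in the next section. If a polynomial $f$ has no zeros in $\D\cup\{1\}$, then
\begin{equation}\label{eq:radial}
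\re\frac{f'(1)}{f(1)}=\pv\int_\T K_1\log\frac{|f(1)|^2}{|f|^2}\,dm.
\end{equation}
To see this, express $\log|f(1)/f(r)|^2$ as a Poisson integral, divide by $1-r^2$ and let $r\to1$. Dominated convergence applies because the even part of the logarithm is $O(\theta^2)$ at $0$ and $K_r\le4K_1$.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C_0$ such that the following holds for large $\kappa$, with $k_+=k+L^2/(2\pi^2)+C_0L$:
\[
M(n,k)\ge n-\Lambda(k_+),\qquad G_r(n,k)\ge2^{-\omega_r(k_+)}\quad(0\le r<1).
\]
\end{proposition}

We use polynomials $a^2+\zeta(b^2)^*$ with $|a|^2+|b|^2=1$ on $\T$. The function $|b|^2$ is built from a Beurling--Selberg majorant of an arc, see \cite{vaaler}, with an added tail of size $1/x$ at distance $x/n$ from the arc. We verify the required properties of the majorant directly.

\begin{proof}
\textbf{Step 1: the majorant.} Let $N=\lfloor n/2\rfloor$, $x_j=2\pi j/N$ and
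\[
F_j(\theta)=\frac{\sin^2(N\theta/2)}{N^2\sin^2((\theta-x_j)/2)},\qquad\text{so that}\quad\sum_{j=0}^{N-1}F_j=1.
\]
Let $p$ be an integer, to be chosen later, such that $k_1:=n(1-2p/N)$ lies in $[k,k+L^2]$. Put $\alpha=x_p=\alpha_{k_1}$, $J=J_{k_1}$ and $q=\lfloor\kappa/20\rfloor$. For large $\kappa$ we have $2q\le p<N/2$ and $N\sin\alpha\le C\kappa$. The even function
\[
H(\theta)=\cot\frac{\theta-\alpha}2-\cot\frac{\theta+\alpha}2
\]
is positive inside $J$ and negative outside it. Define
\[
\sigma=\sum_{j=p}^{N-p}F_j+\frac{\sin^2(N\theta/2)}{\pi N}H,\qquad F=F_p+F_{-p}.
\]
Then $\sigma$ is an even trigonometric polynomial of degree at most $N$, with $\sigma(0)=0$ and $\sigma(\pm\alpha)=1$. Moreover,
\begin{equation}\label{eq:selberg}
F/2\le\sigma\le F\quad\text{outside }J,\qquad 1\le\sigma\le1+F/2\quad\text{on }J.
\end{equation}
Indeed, for $\theta\notin J$ the function $\varphi\mapsto\sin^{-2}((\theta-\varphi)/2)$ is convex on $J$ and has integral $-2H(\theta)$ there. This integral lies below the trapezoidal sum with nodes $x_p,\dots,x_{N-p}$, and above the midpoint sum with nodes $x_{p+1},\dots,x_{N-p-1}$. This gives the first pair of inequalities. For $\theta$ inside $J$, apply the same argument on $[-\alpha,\alpha]$, where the integral is $2H(\theta)$, and use $\sum F_j=1$.

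Now let
\[
w=\frac\sigma2+\frac18\sum_{i=1}^q\frac{F_{p-i}+F_{i-p}}i .
\]
Then $\one_J/2\le w\le7/8$, $w(0)=0$ and $w(\pm\alpha)=1/2$. By the Fej\'er--Riesz theorem there are $a,b\in\cP_N$ without zeros in $\D$ such that $|a|^2=1-w$ and $|b|^2=w$ on $\T$, and $a(1)=1$. For $|\zeta|=1$, set
\[
Q(z)=a(z)^2+\zeta z^n\,\overline{b(1/\bar z)}^{\,2}.
\]
This polynomial belongs to $\cP_n$ and satisfies $\|Q\|\le1$.

\textbf{Step 2: counting the zeros.} Write $Q=a^2(1+\phi)$. As $a$ has no zeros in $\overline\D$, the function $\phi$ is analytic there. For $z\in\T$ we have $\re(za'/a)<N/2$, and $\re(zb'/b)\le N/2$ if $b(z)\ne0$. Thus, wherever $\phi\ne0$,
\[
\frac{d}{d\theta}\arg\phi=n-2\re\frac{za'}a-2\re\frac{zb'}b>0.
\]
All crossings of the negative axis by $\phi(e^{i\theta})$ are therefore in the positive direction. Also $|\phi|\ge1$ on $J$. For all but finitely many $\lambda>1$, the argument principle shows that $1+\lambda\phi$ has at least as many zeros in $\D$ as there are crossings on $J$. Letting $\lambda\to1$, we find that $Q$ has at least
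\begin{equation}\label{eq:count}
k_1-\frac{\Theta}{2\pi}-1
\end{equation}
zeros in $\overline\D$, where $\Theta$ is the increment of $\arg(a^2b^2)$ along $J$.

Let $u=-\log(4w(1-w))\ge0$. Up to a constant, $\arg(a^2b^2)$ is the conjugate function of $-u$. Evaluating it at $\pm\alpha$, where $u$ vanishes, gives
\[
\Theta=-\int_\T uH\,dm\le\frac1\pi\int_0^\alpha u|H|\,d\theta.
\]
Substitute $\theta=\alpha-\xi$ and $\xi=2\pi x/N$, with $0<x<p$. Then
\[
|H|=\cot\frac\xi2+\cot\Big(\alpha-\frac\xi2\Big)=\frac{\sin\alpha}{\sin(\xi/2)\sin(\alpha-\xi/2)}
\le\min\Big\{\frac2\xi+\frac2\alpha,\ \frac{\sin\alpha}{\sin^2(\xi/2)}\Big\},
\]
and hence $|H|\,|d\theta|\le\min\{2/x+2/p,\ C\kappa/x^2\}\,dx$.

We have $F_{p-i}\ge\big(\frac{\sin\pi(x-i)}{\pi(x-i)}\big)^2$. Together with \eqref{eq:selberg}, this gives $w\ge c/(1+x)$ for $x\le q$, and $w\ge c\,x^{-2}\sin^2\pi x$ for $x<p$. Bernstein's inequality gives $|2w-1|\le Cx$. It follows that
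\[
u\le\begin{cases}Cx,&0<x\le1,\\ \log x+C,&1\le x\le q,\\ 2\log(x/|\sin\pi x|)+C,&q\le x<p.\end{cases}
\]
These three ranges contribute at most $C$, $\log^2q+CL$ and $CL$ to $\int_0^\alpha u|H|\,d\theta$. Thus $\Theta/2\pi\le L^2/(2\pi^2)+CL$. Consecutive values of $k_1$ differ by at most $5$. We can therefore choose $p$ so that \eqref{eq:count} is at least $k$, while $k_1\le k+L^2/(2\pi^2)+CL$. Then $Q\in\cQ_{n,k}$ for every $\zeta$.

\textbf{Step 3: the value of $\ell_r$.} Let $0\le r\le1$ and $\tau=e^{-ix_j}\ne1$. For $z\in\T$ the triangle inequality gives
\[
\frac{|\tau-r|}{|1-\tau z|\,|1-rz|}\le\frac1{|1-\tau z|}+\frac1{|1-rz|}\le\frac1{|1-\tau z|}+\frac2{|1-z|}.
\]
Multiplying by $|1-z^N|/N$ and taking $L^2(m)$ norms, we obtain
\[
\int F_jK_r\,dm\le\frac{9K_r(x_j)}N\le\frac{36K_r(\alpha)}N,\qquad p/2\le|j|\le p.
\]
Since $\one_J/2\le w\le7/8$, we have $-\log(1-w)\le\one_J\log2+8(w-\one_J/2)$. By \eqref{eq:selberg}, $w-\one_J/2$ is dominated by a combination of the $F_j$ with $p/2\le|j|\le p$, whose coefficients are non-negative with sum at most $CL$. Therefore
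\begin{equation}\label{eq:cost}
\int K_r\log\frac1{|a|^2}\,dm\le\log2\int_JK_r\,dm+\frac{CL}nK_r(\alpha)\le\log2\int_{J_{k_+}}K_r\,dm
\end{equation}
if $C_0$ is large enough.

For $r<1$, choose $\zeta$ so that $|Q(r)|\ge|a(r)|^2$. The Poisson formula, \eqref{eq:kernels} and \eqref{eq:cost} give $|a(r)|^2\ge2^{-\omega_r(k_+)}$. For $r=1$, the equality $b(1)=0$ implies that $Q(1)=1$ and $Q'(1)=2a'(1)$. By \eqref{eq:radial} and \eqref{eq:cost}, $\re Q'(1)\le\Lambda(k_+)$. Hence $|\ell_1(Q)|\ge n-\Lambda(k_+)$.
\end{proof}

\section{Estimates for growth and for the derivative}\label{sec:derivative}

\subsection{Many zeros}

The derivative of $x\mapsto\int_{J_x}K_r\,d\mu$ is $K_r(\alpha_x)$. Since $\theta^2K_r(\theta)$ is non-decreasing, $K_r(\alpha_{k+x})\le(1+CL^2/\kappa)K_r(\alpha_k)$ for $0\le x\le L^2$ and large $\kappa$. For such $x$ and $0\le r\le1$ it follows that
\begin{equation}\label{eq:shift}
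\int_{J_{k+x}}K_r\,d\mu\le\int_{J_k}K_r\,d\mu+(x+1)K_r(\alpha_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:separation} there is a separated $Q$ with $|Q(r)|=G_r(n,k)$. Subharmonicity gives
\[
-\log_2G_r(n,k)\ge\frac{1-r^2}n\int_\T K_r\log_2\frac1{|Q|}\,d\mu .
\]
By \eqref{eq:psi}, the integral is at least $\sum_j\min_{I_j}K_r$. This sum equals $k$ when $r=0$, and Lemma \ref{lem:first} bounds it in general. This proves the two inequalities. The lower bound in \eqref{eq:growth} follows from Proposition \ref{prop:lower} with $W=K_r$ and \eqref{eq:shift}. The upper bound is Proposition \ref{prop:upper}.
\end{proof}

The derivative needs a further argument, because $|P'|$ may be largest at a point where $|P|<\|P\|$. The next lemma controls this effect. Its proof is related to the formula of Richter and Sundberg \cite{richter} for the local Dirichlet integral of an outer function.

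\begin{lemma}\label{lem:derivative}
Let $Q\in\cP_n$ be non-zero with $\|Q\|\le1$, and let $W$ be bounded and measurable with $0\le W\le K_1$. Put $X=\int W\log|Q|^{-2}\,dm$ and $Y=\int W\,dm$. Then
\[
n-|\ell_1(Q)|\ge\min\{X,n/8\}-8Y^2/n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:outer} we may assume that $Q$ has no zeros in $\D$. Let $D=n-|\ell_1(Q)|$. From \eqref{eq:szego} we have $|Q'(1)|\le D$. If $Q(1)=0$, this gives $D\ge n/2$, which suffices. Suppose then that $t_0=t(0)>0$, and put $s_0=1-t_0$. Since
\[
n^2-2nD\le|\ell_1(Q)|^2-|Q'(1)|^2=n^2t_0-2nt_0\re\frac{Q'(1)}{Q(1)},
\]
formula \eqref{eq:radial} yields
\begin{equation}\label{eq:D}
D\ge\frac n2s_0+\pv\int(s-s_0)K_1\,dm+\int\Phi K_1\,dm,
\end{equation}
where $\Phi=t-t_0-t_0\log(t/t_0)\ge0$.

Write $s=|S|^2$ with $S\in\cP_n$. Let $\chi=(1+z^n)/2$ and $S_1=S-S(1)\chi$, so that
\[
s-s_0=s_0(|\chi|^2-1)+2\re\big(\overline{S(1)\chi}\,S_1\big)+|S_1|^2.
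\]
We have $\int(|\chi|^2-1)K_1\,dm=-\frac14\int|1-z^n|^2K_1\,dm=-n/4$. The middle term contributes nothing to \eqref{eq:D}. Indeed, $S_1$ is a combination of the polynomials $(1-z)z^j$ with $0\le j<n$, and $\pv\int z^j(1-\bar z)^{-1}dm$ equals $1/2$ for $j\ge0$ and $-1/2$ for $j<0$. Hence
\[
D\ge\frac n4s_0+\int(|S_1|^2+\Phi)K_1\,dm\ge\frac n4s_0+\int(|S_1|^2+\Phi)W\,dm.
\]
Now $|S_1|^2\ge s-2\sqrt{s_0}$, and $\Phi+s\ge-t_0\log t$ because $t_0\log t_0\ge t_0-1$. With $X'=\min\{X,n/8\}$ we conclude that
\[
D\ge\frac n4s_0+(1-s_0)X'-2Y\sqrt{s_0}\ge X'+\frac n8s_0-2Y\sqrt{s_0}\ge X'-\frac{8Y^2}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be separated with $|\ell_1(Q)|=M(n,k)$.

For \eqref{eq:explicit} we may assume that $k\ge4$. Write $\tau(x)=\Lambda(x)/\log4=\frac1{2\pi}\tan\frac{\pi x}{2n}$. By Lemma \ref{lem:first} there is a function $0\le W\le K_1$, constant on each cell and zero elsewhere, for which $Y=\tau(k-2)$. By \eqref{eq:psi}, $X\ge Y\log4$. Also $Y\le\tau(n-2)\le n/(2\pi^2)$, so that $Y\log4<n/8$. Lemma \ref{lem:derivative} gives
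\[
\frac{n-M(n,k)}{\log4}\ge Y\Big(1-\frac{6Y}n\Big)\ge\Big(\frac1Y+\frac{\pi^2}n\Big)^{-1}\ge\tau(k-3).
\]
The middle inequality uses $(1-6x)(1+\pi^2x)\ge1$ for $0\le x\le1/(2\pi^2)$. The last one uses $(1/\tau)'\le-\pi^2/n$.

For \eqref{eq:main}, take the admissible weight $W=\min\{K_1,K_1(\alpha_k)\}$. Note that $\Lambda'(k)=K_1(\alpha_k)(\log4)/n$. Proposition \ref{prop:lower} gives
\[
X\ge\Lambda(k)+\Lambda'(k)\Big(\frac{L^2}{2\pi^2}-CL\log L\Big),
\]
and the right-hand side is at most $Cn/\kappa\le n/8$. Since $K_1\le C/\theta^2$ on $[-\pi,\pi]$, we have $Y^2\le CK_1(\alpha_k)$, that is, $Y^2/n\le C\Lambda'(k)$. Lemma \ref{lem:derivative} and \eqref{eq:shift} now show that
\[
n-M(n,k)\ge\Lambda\Big(k+\frac{L^2}{2\pi^2}-CL\log L\Big).
\]
Proposition \ref{prop:upper} supplies the opposite estimate.
\end{proof}

\subsection{A single zero}

For $k=1$ we represent $P$ as a matrix element of a product of unitary matrices. This is a case of Potapov's factorisation, in the form used in quantum signal processing \cite{haah}. The telescoping estimate \eqref{eq:hybrid} below is a version of the hybrid argument of \cite{bbbv}.

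\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:separation} it suffices to consider $P\in\cP_n$ with $\|P\|\le1$ and $P(z_0)=0$ for some $z_0\in\T$. We first show that there are unit vectors $u,v\in\C^2$ and orthogonal projections $\Pi_j$ of rank one such that
\begin{equation}\label{eq:potapov}
P(z)=\langle D_n(z)\cdots D_1(z)v,u\rangle,\qquad D_j(z)=I-\Pi_j+z\Pi_j.
\end{equation}
Choose $S\in\cP_n$ with $|P|^2+|S|^2=1$ on $\T$, and write $f=(P,S)=\sum_{j=0}^nf_jz^j$. The coefficient of $z^n$ in $|f|^2=1$ is $\langle f_n,f_0\rangle$, which must vanish. So there is a projection $\Pi_n$ with $\Pi_nf_0=0$ and $\Pi_nf_n=f_n$. Then $D_n^{-1}f$ is a polynomial of degree at most $n-1$, of unit length on $\T$. Induction gives \eqref{eq:potapov} with $u=(1,0)$.

Define $a_j,b_j\in[0,\pi/2]$ by $|\Pi_jv|=\cos a_j$ and $|\Pi_ju|=\cos b_j$, and let $\gamma_j=a_j+b_j$. Put $\beta=0$ if $n$ is odd and $\beta=\min_j|a_j-b_j|$ if $n$ is even. Then
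\begin{equation}\label{eq:cos}
|P'(1)|=\Big|\sum_{j=1}^n\langle\Pi_jv,u\rangle\Big|\le\sum_{j=1}^n\cos a_j\cos b_j\le\frac12\sum_{j=1}^n\cos\gamma_j+\frac n2\cos\beta.
\end{equation}

The angle $\angle(x,x')=\arccos|\langle x,x'\rangle|$ between unit vectors satisfies the triangle inequality and is preserved by the unitary matrices $D_j=D_j(z_0)$. From
\[
|\langle D_jv,u\rangle|\ge\cos a_j\cos b_j-\sin a_j\sin b_j
\]
we get $\angle(D_jv,u)\le\gamma_j$. In the same way,
\[
\angle(D_ju,v)\le\gamma_j,\qquad\angle(D_jv,v)\le2a_j,\qquad\angle(D_ju,u)\le2b_j.
\]
Since $P(z_0)=0$, any unit vectors $v=x_0,x_1,\dots,x_n=u$ satisfy
\begin{equation}\label{eq:hybrid}
\frac\pi2=\angle(D_n\cdots D_1v,u)\le\sum_{j=1}^n\angle(D_jx_{j-1},x_j).
\end{equation}
If $n$ is odd, let the $x_j$ alternate between $v$ and $u$. If $n$ is even, let them alternate except that $x_i=x_{i-1}$ at one index $i$ with $|a_i-b_i|=\beta$. That step contributes at most $\gamma_i+\beta$. In both cases $\sum\gamma_j\ge\pi/2-\beta=:ny$.

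Decrease the $\gamma_j$, keeping them non-negative, until their sum is $ny$. This can only increase the right-hand side of \eqref{eq:cos}. The concavity of the cosine on $[0,\pi/2]$ then gives
\[
|P'(1)|\le\frac n2(\cos y+\cos\beta)=\frac n2(\cos y+\sin ny).
\]
Here $0\le y\le\pi/(2n)$, with $y=\pi/(2n)$ for odd $n$. This is the stated upper bound.

Conversely, let $y,\beta\ge0$ satisfy $ny+\beta=\pi/2$, with $\beta=0$ if $n$ is odd. Write $e(\varphi)=(\cos\varphi,\sin\varphi)$. Define $P$ by \eqref{eq:potapov} with $v=e(\beta/2)$, $u=e(-\beta/2)$ and $\Pi_j$ the projection onto $e((-1)^jy/2)$. Then $\|P\|\le1$ and $P'(1)=\frac n2(\cos y+\cos\beta)$. The matrix $D_j(-1)$ sends $e(\varphi)$ to $-e((-1)^jy-\varphi)$, so the product sends $v$ to $\pm e((-1)^n(ny+\beta/2))$. This vector is orthogonal to $u$, and thus $P(-1)=0$.

It remains to check the expansion for even $n$. In that case $n-M(n,1)$ is the minimum of $\frac n2(2-\cos y-\cos\beta)$. Comparison with $\beta=0$ bounds it by $\pi^2/(16n)$ and shows that $\beta\le\pi/(2n)$ at the minimum. The matching lower bound follows from Taylor's formula and $y^2+\beta^2\ge\pi^2/(4n^2+4)$.
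\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
The function $\Lambda(x)$ is comparable to $x/(n-x)$, and $M(n,k)$ is non-increasing in $k$. The lower bound therefore follows from \eqref{eq:explicit} for $k\ge4$ and from Theorem \ref{thm:one} for $k\le3$. Let $\kappa_0$ be a large absolute integer. The upper bound follows from \eqref{eq:main} if $\kappa\ge\kappa_0$, and then by monotonicity if $k<\kappa_0\le n/2$. In the remaining cases $n-k<2\kappa_0$, and it is enough to use $M(n,k)\ge n/2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem \ref{thm:main} answers the question of Boas asymptotically whenever both $k$ and $n-k$ tend to infinity. Theorem \ref{thm:one} and the Erd\H{o}s--Lax inequality answer it exactly at the two ends. For fixed $k\ge2$, and for fixed $n-k\ge1$, we have determined only the order of $n-M(n,k)$, which is $1/n$ and $n$ respectively. The leading constants in these cases remain open.

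The two sides of \eqref{eq:main} are not proved with the same precision. Proposition \ref{prop:upper} has an error $O(\log\kappa)$, whereas the powers of $L$ in the proof of Proposition \ref{prop:lower} produce the additional factor $\log\log\kappa$. We expect that this factor can be removed.

\begin{conjecture}
The error terms in \eqref{eq:main} and \eqref{eq:growth} may be replaced by $O(\log\kappa)$.
\end{conjecture}

It would also be of interest to know whether $\log2$ is the asymptotically sharp constant in the estimates of \cite{ab,totik} for smooth Jordan curves. Our separation argument uses the reflection symmetry of the circle and does not apply directly there.

\end{document}
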